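# An elementary proof that the Johnson homomorphism is stably injective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naef and Willwacher proved that the Johnson homomorphism $\mathfrak t_{(g),1}\to\operatorname{Der}^\theta\mathbb L(\mathbb Q^{2g})$ is injective in weight $W$ when $g\ge 3W$. We prove this, in the same range, by induction on $W$ directly from the quadratic presentation. We use neither graph cohomology nor Koszul duality.

## 1. Introduction

We work over $\mathbb Q$. Let $H_g$ have a symplectic basis $a_1,b_1,\dots,a_g,b_g$, with $\langle a_k,b_k\rangle=1$. Let $\operatorname{Der}^\theta\mathbb L(H_g)$ be the weight-graded Lie algebra of derivations of the free Lie algebra $\mathbb L(H_g)$ that kill $\sum_k[a_k,b_k]$. Write $V$ for its weight 1 part, and put

$$\mathfrak t(H_g)=\mathbb L(V)\big/\big(\ker(\Lambda^2V\to \operatorname{Der}^\theta\mathbb L(H_g))\big).$$

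This is the Lie algebra $\mathfrak t_{(g),1}$ of [NW]. Hain showed that for $g>3$ it arises from the relative completion of the mapping class group of a surface with one boundary component [H]. The inclusion of $V$ induces the *Johnson homomorphism*

$$J:\mathfrak t(H_g)\to\operatorname{Der}^\theta\mathbb L(H_g).$$

**Theorem** ([NW, Theorem 1]). *The map $J$ is injective in weight $W$ whenever $g\ge 3W\ge 3$.*

**Previous work.** The question goes back to Morita, and low weights were treated by Morita, Sakasai and Suzuki [MSS]. Kupers and Randal-Williams [KRW] proved that for $g\ge3W$ the kernel is central and consists of trivial $\mathrm{Sp}_{2g}$-representations. They used high-dimensional manifold theory and graph complexes.

The only proof of the full theorem that I know is that of Naef and Willwacher [NW]. It rests on the theorem of Felder, Naef and Willwacher [FNW] identifying $\mathfrak t(H_g)$ stably with the cohomology of a dg Lie algebra of graphs. That identification is deduced by Koszul duality from two vanishing theorems, one for graph cohomology and one for Chevalley–Eilenberg cohomology. Injectivity then follows from a sharpened vanishing statement in each positive loop order.

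**What is new.** The proof below uses none of these results and does not reprove them. Its only outside inputs are the description of symplectic derivations by trees and classical invariant theory.

We adjoin two odd vectors to $H_g$, which produces an inner differential $d$ of weight 1. A short calculation in a free acyclic Lie algebra shows that a lowest-weight element of $\ker J$ is a boundary. A Poincaré lemma, together with injectivity in the preceding weight, shows that such a boundary is zero.

The paper [NW] also combines the Theorem with a character computation to describe the cokernel of $J$. We do not revisit that computation.

**Sources of ideas.** The brackets in §3 are modelled on the noncommutative Weil algebra [AM], and formula (4) is a derived bracket [KS]. The cocycle $\tau$ in §4 was suggested by Massuyeau's fission of trees [M]. The commutator step in §4 imitates Steinberg's proof that $K_2$ is central.

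## 2. Trees and two standard reductions

Let $E$ be a super vector space with an even, super-skew-symmetric form, possibly degenerate. Brackets and derivations obey the Koszul sign rule. Write $|w|$ for the class of $w\in T(E)$ in the space $T(E)/[T(E),T(E)]$ of cyclic words.

A *tree* is an element $|AB|$, where $A$ and $B$ are Lie monomials. Its letters are its *leaves*, and its weight is the number of leaves minus 2. The identity $|[A,B]C|=|A[B,C]|$ lets us root a tree $S$ at any leaf $x$, writing $S=|S_x\,x|$. Define a derivation $X_S$ of $T(E)$ and a bracket by

$$X_S(u)=\sum_{\text{leaves }x}S_x\,\langle x,u\rangle\quad(u\in E),\qquad \{S,S'\}=X_S(S').$$

Trees span a graded Lie superalgebra $\mathfrak h(E)$. For $E=H_g$, the map $S\mapsto X_S$ is the usual isomorphism onto $\operatorname{Der}^\theta\mathbb L(H_g)$ [K]. The space $\mathfrak h_1(E)\cong\Lambda^3E$ is spanned by the *tripods* $|[u,v]w|$.

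Let $\mathfrak t(E)$ be the free Lie superalgebra on $\mathfrak h_1(E)$, modulo the quadratic relations that hold in $\mathfrak h(E)$. Put $\mathfrak g(E)=\mathfrak h_0(E)\ltimes\mathfrak t(E)$. The natural map $J:\mathfrak g(E)\to\mathfrak h(E)$ is injective in weights $\le2$ by definition. **Thus identities of weight at most 2 in $\mathfrak g(E)$ can be checked on trees.**

### Traceless generators

Let $V^0\subset V=\mathfrak h_1(H_g)$ be the kernel of the contraction

$$C(|[u,v]w|)=\sum_{\rm cyc}\langle u,v\rangle w .$$

**Lemma 1.** *If $g\ge5$, then $\{V^0,V^0\}=\mathfrak h_2(H_g)$, and the subalgebra of $\mathfrak t(H_g)$ generated by $V^0$ contains everything of weight $\ge2$.*

*Proof.* Put $Y=\{V^0,V^0\}$, $\omega_i=[a_i,b_i]$ and $c_{ij}=|\omega_i\omega_j|$. For distinct $i,j,k,l$,

$$\big\{|(\omega_i-\omega_j)a_k|,\ |(\omega_i-\omega_l)b_k|\big\}=c_{ii}+c_{ik}-c_{ij}-c_{il}+c_{jl}\ \in Y.$$

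Varying $k$ shows that all $c_{ij}$ with $i\neq j$ are congruent modulo $Y$. Hence $c_{ii}\in Y$.

By $\mathrm{Sp}_{2g}$-invariance, $|[u,v][u,v]|\in Y$ whenever $\langle u,v\rangle\ne0$, and so for all $u,v$ by Zariski density. Polarizing shows that $|[u,v][u',v']|$ is alternating in its four arguments modulo $Y$. By the Jacobi identity it lies in $Y$. This proves the first claim.

It follows that $[V,V]=[V^0,V^0]$ in $\mathfrak t(H_g)$. The subalgebra generated by $V^0$ is therefore an ideal with abelian quotient, which proves the second claim. ∎

### Changing the space

Let $U$ have a basis of two odd vectors $e_1,e_2$, with $\langle e_i,e_j\rangle=\delta_{ij}$. All direct sums below are orthogonal.

We use the following classical facts ([LZ]; [L, §9.5]), along with complete reducibility for $\mathrm{Sp}_{2g}$.

* For finite-dimensional nondegenerate $E$, Brauer diagrams define maps between tensor powers of $E$. These maps are built from permutations, contractions and insertions of the inverse form. Their composition rule depends on $E$ only through the value of a closed loop, which is determined by the superdimension of $E$.
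* The diagrams span $\operatorname{Hom}_{\mathrm{Sp}}(H_g^{\otimes m},H_g^{\otimes n})$, and they are linearly independent if $m+n\le2g$.

**Lemma 2.** *Let $W\ge2$ and $g\ge3W$.*

*(a) The map $\mathfrak t_W(H_g)\to\mathfrak t_W(H_{g'}\oplus U)$ is injective for every $g'\ge g$.*

*(b) If $J$ is injective on $\mathfrak t_W(H_g)$, then it is injective on $\mathfrak t_W(H_{g+1}\oplus U)$.*

*Proof.* For any $E$, let $F$ be the weight $W$ part of the free Lie superalgebra on $\mathfrak h_1=\mathfrak h_1(E)$. Let $\mu:\mathfrak h_1^{\otimes W}\to F$ be the iterated bracket $[v_1,[v_2,\dots,[v_{W-1},v_W]]]$. Let $\lambda:\mathfrak h_1^{\otimes W}\to\mathfrak h_1^{\otimes (W-2)}\otimes\mathfrak h_2$ bracket the last two factors. Then

$$\mathfrak t_W(E)=F/\mu(\ker\lambda).$$

The sources and targets of $\mu$, $\lambda$ and $J:F\to\mathfrak h_W$ are cut out of powers $E^{\otimes m}$, with $m\le3W$, by fixed idempotents of symmetric group algebras. The three maps are fixed combinations of diagrams without insertions. Since $g\geq 3W$, an identity among equivariant maps between these spaces for $H_g$ is an identity of diagrams.

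(a) For $H_g$, choose an equivariant $\phi:F\to F$ with kernel $\mu(\ker\lambda)$. Then $\phi\mu=\psi\lambda$ for some equivariant $\psi$. Express $\phi$ and $\psi$ by diagrams. No closed loops occur in the two composites, so the identity also holds for $H_{g'}\oplus U$. Thus $\phi$ kills the relations there too.

Restricting this extension of $\phi$ to $H_g$, and projecting its values orthogonally back to $H_g$, recovers the original $\phi$. So an element that becomes a relation was already one.

(b) By hypothesis, $\ker(J|_F)=\mu(\ker\lambda)$ for $H_g$. Hence there are equivariant maps $\kappa,\psi$ with

$$\mathrm{id}_F=\mu\kappa+\psi J,\qquad\lambda\kappa=0.$$

The space $H_{g+1}\oplus U$ also has superdimension $2g$, so these identities hold for it. They give $\ker (J|_F)\subset\mu(\ker\lambda)$. ∎

## 3. A differential

Put $H=\bigcup_g H_g$, $\mathfrak g=\mathfrak g(H\oplus U)$ and $\mathfrak h=\mathfrak h(H\oplus U)$. Since $e_i^2=\frac12[e_i,e_i]$, we have an odd element of weight 1,

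$$\Delta=-\tfrac13\big(|e_1^3|+|e_2^3|\big)\in\mathfrak g .$$

It commutes with $\mathfrak g(H)$. Also $[\Delta,\Delta]=0$, because $|e_i^4|=0$. Hence $d=\operatorname{ad}\Delta$ is a differential on $\mathfrak g$ and on $\mathfrak h$, and it commutes with $J$. On words it acts by $dH=0$ and $de_i=-e_i^2$. Set

$$e=e_1+e_2,\qquad z=de=-e_1^2-e_2^2,$$
$$I_h=|he|\in\mathfrak g_0,\qquad P_h=dI_h=|hz|\in\mathfrak g_1\qquad(h\in H).$$

Suppose a tree $S$ has its leaves in $H\cup\{e,z\}$. A leaf $e$, with $S=|Ae|$, contributes $e_i\mapsto A$ to $X_S$. A leaf $z$, with $S=|Az|$, contributes $e_i\mapsto-[A,e_i]$. These contributions therefore act as follows:

$$\begin{array}{lll}\text{leaf }e:& e\mapsto 2A,& z\mapsto-[A,e],\\ \text{leaf }z:& e\mapsto-[A,e],\quad& z\mapsto-[A,z].\end{array}\tag{1}$$

In particular, for $u,v\in H$,

$$[P_u,I_v]=|[u,v]e|+\langle u,v\rangle\,|ze|.\tag{2}$$

Let $\mathfrak k\subset\mathfrak g$ be the graded subalgebra generated by all $I_h$ and $P_h$.

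**Lemma 3** (Poincaré lemma). *If $x\in J\mathfrak k$ is homogeneous of weight at least 2 and $dx=0$, then $x\in d(J\mathfrak g)+J\mathfrak g(H)$.*

This is a statement about trees alone. We prove it in §5, independently of the Theorem.

## 4. Proof of the Theorem

We induct on $W$. The cases $W\le2$ hold by definition. Let $W\ge3$ and $g\ge3W$. By induction, Lemma 2(b) and passage to the union, $J$ is injective on $\mathfrak g_{W-1}$.

### Step 1. Cycles in a free Lie algebra

Let $\mathfrak f$ be the free Lie superalgebra on odd generators $\iota_h$ and even generators $p_h$, both linear in $h\in H_g$. Give it the differential $d\iota_h=p_h$.

The complex $\mathfrak f$ is acyclic: the commutator of $d$ with the derivation $p_h\mapsto\iota_h$, $\iota_h\mapsto0$ multiplies each monomial by its length. Let $\pi:\mathfrak f\to\mathfrak k$ be the dg Lie map $\iota_h\mapsto I_h$, $p_h\mapsto P_h$. We claim:

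$$\text{if } x\in\mathfrak f \text{ is a cycle and }\pi x\in\mathfrak g_W\cap\ker J,\text{ then }\pi x=0.\tag{3}$$

By acyclicity, $\pi x=d\beta$ with $\beta\in\mathfrak k_{W-1}$. Then $J\beta$ is a cycle, so Lemma 3 gives $J\beta=J(d\gamma+\nu)$ with $\gamma\in\mathfrak g_{W-2}$ and $\nu\in\mathfrak g_{W-1}(H)$. Injectivity in weight $W-1$ gives $\beta=d\gamma+\nu$. Hence $d\beta=0$, proving (3).

### Step 2. Lifting the action of tripods

For $u,v\in H_g$, put

$$\iota_{[u,v]}=\tfrac12\big([p_u,\iota_v]-[p_v,\iota_u]\big),\qquad p_{[u,v]}=d\iota_{[u,v]}=[p_u,p_v].\tag{4}$$

For $t\in V$, let $D_t$ be the derivation of $\mathfrak f$ given by

$$D_t\iota_h=\iota_{X_t(h)},\qquad D_tp_h=p_{X_t(h)}.$$

It commutes with $d$. By (2),

$$\pi D_t\iota_h=[t,I_h]+\langle C(t),h\rangle\,|ze|.$$

So $\pi D_t=(\operatorname{ad}t)\,\pi$ when $t\in V^0$.

Extend $t\mapsto D_t$ to an action $f\mapsto D_f$ of the free Lie algebra $\mathbb L(V^0)$ on $\mathfrak f$. Write $\bar f$ for the image of $f$ in $\mathfrak g$. Then $\pi D_f=(\operatorname{ad}\bar f)\,\pi$. On the copy of $\mathbb L(H_g)$ generated by the $p_h$, the derivation $D_f$ is $X_{J\bar f}$.

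### Step 3. Recovering $\bar f$ from $D_f$

Put

$$\theta=\sum_{k=1}^g\big([p_{b_k},\iota_{a_k}]-[p_{a_k},\iota_{b_k}]\big).$$

We claim that for every $f\in\mathbb L(V^0)$ of weight $n$ there is $\tau_f\in\mathfrak f$ with

$$d\tau_f=D_f\theta,\qquad \pi\tau_f=2n\,\bar f.\tag{5}$$

For a tripod $t=|[u,v]w|$, define

$$\tau_t=\tfrac13\sum_{\rm cyc}[\iota_w,\iota_{[u,v]}],\qquad Z=\sum_{\rm cyc}[p_w,\iota_{[u,v]}],\qquad Z'=\sum_{\rm cyc}[p_{[u,v]},\iota_w].$$

The Jacobi identity and (4) give $Z'=2Z$. Using $\sum_k(\langle w,b_k\rangle a_k-\langle w,a_k\rangle b_k)=w$, we get

$$D_t\theta=Z'-Z=Z,\qquad d\tau_t=\tfrac13(Z+Z')=Z.$$

By (1) and (2),

$$\pi\tau_t=2t+\tfrac23\,|[e,C(t)]e|+\tfrac13\,[I_{C(t)},|ze|].$$

These formulas are linear in $t$, so (5) holds for $t\in V^0$.

Suppose (5) holds for $f$ and $f'$, of weights $n$ and $n'$. Then $D_f\tau_{f'}-D_{f'}\tau_f$ has differential $D_{[f,f']}\theta$. Its image under $\pi$ is

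$$2n'[\bar f,\bar f']-2n[\bar f',\bar f]=2(n+n')[\bar f,\bar f'].$$

This proves (5) in general.

### Step 4. Conclusion

Let $\zeta\in\mathfrak t_W(H_g)$ satisfy $J\zeta=0$. By Lemma 1 it is represented by some $f\in\mathbb L(V^0)$ of weight $W$.

By Step 2, $D_fp_h=0$, so $D_f\iota_h$ is a cycle. Its image $\pi D_f\iota_h=[\bar f,I_h]$ lies in $\mathfrak g_W\cap\ker J$, so this image vanishes by (3). Consequently the element

$$\eta=\sum_{k=1}^g\big([\iota_{b_k},D_f\iota_{a_k}]-[\iota_{a_k},D_f\iota_{b_k}]\big)$$

satisfies $d\eta=D_f\theta$ and $\pi\eta=0$.

By (5), $\tau_f-\eta$ is a cycle whose image is $2W\bar f\in\mathfrak g_W\cap\ker J$. A second application of (3) gives $\bar f=0$. Thus $\zeta$ vanishes in $\mathfrak t(H_{g'}\oplus U)$ for some $g'\ge g$, and $\zeta=0$ by Lemma 2(a). ∎

## 5. Proof of the Poincaré lemma

The differential is $e\mapsto z$, so the natural homotopy is $z\mapsto e$. We show that this homotopy can be used on leading terms without leaving $J\mathfrak g$.

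### Leading terms

Let $\tilde H=H\oplus\mathbb Qe\oplus\mathbb Qz$, where $e$ (odd) and $z$ (even) are now formal letters that pair to zero with everything. The *order* of a tree on $\tilde H$ is its number of leaves $e$ and $z$. Substituting the values of $e$ and $z$ from §3 gives a linear map $\rho:\mathfrak h(\tilde H)\to\mathfrak h$. In this section $z$ counts as two leaves when we measure weight, so that $\rho$ preserves weight.

*The map $\rho$ is injective in weights $\ge3$.* To see this, replace the free generator $z$ by $y=-2z-e^2$. Then $\rho(y)=e'e'$, where $e'=e_1-e_2$, and $e,e'$ is a basis of $U$. A cyclic monomial in $e$, $y$ and the basis of $H$ that is not a power of $y$ can be read back from its image, and has the same signed rotational symmetries. So an element of $\ker\rho$ involves only $y$. Trees in the single even letter $y$ are multiples of $|yy|$, which has weight 2.

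Let $\Phi$ be the free Lie superalgebra on the span of the trees on $\tilde H$ with two or three leaves. It is graded by order and by weight. There are two Lie homomorphisms

$$\mathrm{ev}_0:\Phi\to\mathfrak h(\tilde H),\qquad \mathrm{ev}:\Phi\to\mathfrak h,$$

given on generators by the inclusion and by $\rho$, respectively. In a bracket, each contribution listed in (1) lowers the total order by 1 or 2. Hence, for $f$ of order $n$,

$$\mathrm{ev}f=\rho\big(\mathrm{ev}_0f+\text{trees of order}<n\big).\tag{6}$$

A linear substitution of letters acts as a derivation on trees, and hence on $\Phi$. Letters that are not mentioned are sent to zero. A substitution with values in $\mathbb Qe+\mathbb Qz$ commutes with $\mathrm{ev}_0$, since those letters pair to zero. We use the substitutions

$$d:e\mapsto z,\qquad s:z\mapsto e,\qquad\sigma_h^x:u\mapsto\langle h,u\rangle x\quad(h\in H,\ x\in\{e,z\}).$$

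The operator $ds+sd$ is multiplication by the order, and $\mathrm{ev}\circ d=d\circ\mathrm{ev}$.

Let $G_n$ be the image under $\mathrm{ev}$ of the elements of order $\le n$, and put $G=\bigcup_n G_n$. Then

$$\{G_m,G_n\}\subset G_{m+n},\qquad dG_n\subset G_n,\qquad G_0=J\mathfrak g(H),\qquad J\mathfrak k\subset G\subset J\mathfrak g .$$

For the last inclusion, note that the only generators of weight greater than 1 are $|zz|$ and the tripods with a leaf $z$. Each is a multiple of $d$ of a generator of weight 1.

### Claim A

*If $f\in\Phi$ has order $n$, $h\in H$ and $x\in\{e,z\}$, then*

$$\{|hx|,\mathrm{ev}f\}\equiv\mathrm{ev}(\sigma^x_hf)\pmod{G_n}.$$

*Proof.* We first show, by induction on $n$, that $\rho S\in G_n$ for every four-leaf tree $S$ of order $n$ without a leaf $z$.

Relabel the leaves $e$ of $S$ by distinct vectors $a_k$ with unused indices $k$. By Lemma 1, the resulting tree is a sum of brackets of two tripods on $H$. Applying the $\sigma^e_{b_k}$ gives $S=\mathrm{ev}_0q$, where $q$ has order $n$ and is a sum of brackets of two tripods without $z$. By (1), $\mathrm{ev}\,q-\rho S$ consists of four-leaf trees without $z$ of order $n-2$. Hence $\rho S\in G_n$.

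Now take $x=e$. By the Leibniz rule we may assume that $f$ is a generator. By (1), the difference between the two sides consists of the terms obtained from $f$ by $e\mapsto2h$ or by $z\mapsto-[h,e]$. These have order $\le n$. Each is either a generator or a four-leaf tree without $z$, because a nonzero tripod has at most one leaf $z$. So the difference lies in $G_n$.

The case $x=z$ follows by taking the commutator with $d$, since $\operatorname{ad}P_h=[d,\operatorname{ad}I_h]$ and $\sigma_h^z=[d,\sigma_h^e]$. ∎

### Claim B

*If $f\in\Phi$ has order $n\ge1$ and $\mathrm{ev}_0f=0$, then $\mathrm{ev}f\in G_{n-1}$.*

*Proof.* The map $\mathrm{ev}_0$ preserves the numbers of leaves $e$ and $z$ separately. So we may assume that every term of $f$ has $m$ leaves $e$ and $n-m$ leaves $z$. Renumber the basis of $H$ so that $a_1,b_1,\dots,a_n,b_n$ do not occur in $f$. Put $x_k=e$ for $k\le m$ and $x_k=z$ for $m<k\le n$.

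Polarize $f$ by applying the substitutions $x_k\mapsto a_k$, for $k=1,\dots,n$. The result $f'$ has order 0. As none of $b_1,\dots,b_n$ occurs, these substitutions commute with $\mathrm{ev}_0$ here. Therefore $\mathrm{ev}f'=\mathrm{ev}_0f'=0$. By Euler's identity,

$$\sigma^{x_1}_{b_1}\cdots\sigma^{x_n}_{b_n}f'=\pm\, m!\,(n-m)!\,f.$$

Applying Claim A $n$ times now gives

$$0=\{|b_1x_1|,\dots\{|b_nx_n|,\mathrm{ev}f'\}\dots\}\equiv\pm\, m!\,(n-m)!\ \mathrm{ev}f\pmod{G_{n-1}}.\qquad∎$$

### Proof of Lemma 3

Let $x\in G_n$ be a homogeneous cycle of weight at least 2, with $n\ge1$. Write $x\equiv\mathrm{ev}f\pmod{G_{n-1}}$, where $f$ has order $n$ and the same weight as $x$.

Since $dx=0$ and $\rho$ is injective in weights $\ge3$, formula (6) gives $\mathrm{ev}_0(df)=0$. Hence $\mathrm{ev}_0(sdf)=0$, and Claim B gives $\mathrm{ev}(sdf)\in G_{n-1}$. From $nf=dsf+sdf$ we obtain

$$x-\tfrac1n\,d\,\mathrm{ev}(sf)\in G_{n-1}.$$

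This is again a cycle of the same weight. Repeating the argument, we find

$$x\in dG+G_0\subset d(J\mathfrak g)+J\mathfrak g(H).$$

As $J\mathfrak k\subset G$, this proves Lemma 3 and completes the proof of the Theorem. ∎
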